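\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\keywords{Hele--Shaw flow, Muskat problem, elastic interface, Dirichlet--Neumann operator, Cauchy integral}
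\subjclass[2020]{35R35, 35Q35, 35K59}

\begin{document}

\title[Hele-Shaw flow with an elastic interface]{A short proof of local well-posedness for the two-dimensional Hele-Shaw flow with an elastic interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Yang proved that the one-phase and two-phase Hele-Shaw problems with a nonlinear elastic interface are locally well-posed for large data in $H^s$, $s\geq2$.
We give a short proof which treats the two problems at once and uses no paradifferential calculus.
It combines Cauchy's theorem, one bilinear Fourier estimate and the contraction principle.
The same argument covers the whole subcritical range $s>\f32$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider two viscous fluids in a Hele-Shaw cell or a porous medium, separated by a thin sheet that resists bending.
The elastic law is the one used for hydroelastic waves by Plotnikov and Toland \cite{PT}.
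The Cauchy theory of its coupling with Darcy's law is due to Wan and Yang \cite{WY}, and reduced models were studied by Alonso-Or\'an and Granero-Belinch\'on \cite{AG}.
Our purpose is to give an elementary proof of the large-data theorem of \cite{WY}.

Let $\X$ be $\R$ or $\T=\R/2\pi\mathbb Z$.
The sheet is the graph $\Sigma$ of a function $\eta(t,\cdot)$ on $\X$, and the fluids fill
\[
\Omega^-=\{\underline b^-(x)<y<\eta(t,x)\},\qquad \Omega^+=\{\eta(t,x)<y<\underline b^+(x)\}.
\]
Each wall $\Gamma^\pm=\{y=\underline b^\pm(x)\}$ is either a Lipschitz graph over $\X$, possibly unbounded, or is empty, in which case $\underline b^\pm=\pm\infty$.
We put $\Gamma=\Gamma^+\cup\Gamma^-$ and write $\dist(\eta,\Gamma)$ for the distance from $\Sigma$ to $\Gamma$.
The velocities $u^\pm$ are tangent to the walls and satisfy
\[
\mu^\pm u^\pm+\nabla p^\pm=-\rho^\pm g\,\mathbf e_y,\qquad \nabla\cdot u^\pm=0\qquad\text{in }\Omega^\pm.
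\]
With $n$ the upward unit normal, the conditions on $\Sigma$ are
\[
\p_t\eta=\sqrt{1+\eta_x^2}\;u^\pm\cdot n,\qquad p^--p^+=\sigma\E(\eta).
\]
Here $\sigma>0$, $g\geq0$, and the bending force is
\[
\E(\eta)=\bigg(\f{\eta_{xx}}{(1+\eta_x^2)^{\f52}}\bigg)_{xx}+\f52\bigg(\f{\eta_x\eta_{xx}^2}{(1+\eta_x^2)^{\f72}}\bigg)_x .
\]
We shall use it in the form
\begin{equation}\label{Elastic}
\E(\eta)=(a\eta_{xx})_{xx}-\tfrac12(a_x\eta_{xx})_x,\qquad a=a(\eta):=(1+\eta_x^2)^{-\f52}.
\end{equation}
In the \textbf{two-phase} problem $\mu^\pm,\rho^\pm>0$, and no ordering of the densities is assumed.
In the \textbf{one-phase} problem $\mu^+=\rho^+=p^+=0$, and everything attached to the upper fluid is to be omitted from the formulas below.

\subsection{A common formulation of the two problems}
Following Nguyen \& Pausader \cite{NP} and Nguyen \cite{Ng}, the system is written in \cite{WY} in terms of the Dirichlet--Neumann operators
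\[
G^\pm(\eta)f^\pm=(\p_yq^\pm-\eta_x\p_xq^\pm)|_\Sigma .
\]
Here $q^\pm$ is the finite-energy harmonic extension of $f^\pm$ to $\Omega^\pm$ with zero flux through $\Gamma^\pm$.
The one-phase problem becomes
\begin{equation}\label{One}
\p_t\eta=-\f1{\mu^-}G^-(\eta)\big(\sigma\E(\eta)+\rho^-g\eta\big),
\end{equation}
and the two-phase problem becomes
\begin{equation}\label{Two}
\p_t\eta=-\f1{\mu^-}G^-(\eta)f^-=-\f1{\mu^+}G^+(\eta)f^+,\qquad f^--f^+=\sigma\E(\eta)+g(\rho^--\rho^+)\eta .
\end{equation}

As in those papers, the elliptic problems are understood variationally.
We recall the construction, because it turns \eqref{One} and \eqref{Two} into a single equation.
Set
\[
\vartheta^\pm=\f{\mu^\pm}{\mu^++\mu^-},\qquad \nu=\f{\sigma}{\mu^++\mu^-},\qquad \gamma=\f{g(\rho^--\rho^+)}{\mu^++\mu^-},\qquad \Lambda=(1-\p_x^2)^{\f12},
\]
and $\|u\|_{H^r}=\|\Lambda^ru\|_{L^2}$.
Let $\eta\in W^{1,\infty}(\X)$ satisfy $\dist(\eta,\Gamma)>h$, and fix $\chi\in C_c^\infty(-h,h)$ equal to $1$ on $[-\f h2,\f h2]$.
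For pairs $q=(q^-,q^+)$ of real functions with $\nabla q^\pm\in L^2(\Omega^\pm)$, define
\[
[q]=(q^--q^+)|_\Sigma,\qquad \cD(q,v)=\sum_\pm\f1{\vartheta^\pm}\int_{\Omega^\pm}\nabla q^\pm\cdot\nabla v^\pm\,dx\,dy .
\]
A function $f\in H^{\f12}(\X)$ is the jump of the pair $(\chi(z)e^{z\Lambda}f,0)$, where $z=y-\eta(x)$.
The pairs without jump, taken modulo constants in the two-phase case, form a Hilbert space for $\cD$.
Subtracting the orthogonal projection onto this space gives the variational solution $q_f$:
\begin{equation}\label{Var}
[q_f]=f,\qquad \cD(q_f,v)=0\ \text{ if }[v]=0,\qquad \|\nabla q_f\|_{L^2}\leq C\|f\|_{H^{\f12}},
\end{equation}
where $C$ depends only on $\|\eta_x\|_{L^\infty}$, $h$ and $\vartheta^\pm$.
We define $\cG(\eta):H^{\f12}\to H^{-\f12}$ by
\[
\langle\cG(\eta)f,\varphi\rangle=\cD(q_f,v)\qquad\text{for any $v$ with }[v]=\varphi .
\]
The choice $v=q_\varphi$ shows that $\cG(\eta)$ is \emph{symmetric}.
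Choosing $v$ supported in one phase shows that the traces $f^\pm=q_f^\pm|_\Sigma$ satisfy
\begin{equation}\label{Flux}
f^--f^+=f,\qquad G^\pm(\eta)f^\pm=\vartheta^\pm\cG(\eta)f .
\end{equation}
Hence both \eqref{One} and \eqref{Two} read
\begin{equation}\label{Main}
\p_t\eta+\cG(\eta)\big(\nu\E(\eta)+\gamma\eta\big)=0 .
\end{equation}

\subsection{Main result}
We abbreviate $L^p([0,T];E)$ to $L^p_TE$, and we equip
\[
Z^s(T)=C([0,T];H^s(\X))\cap L^2_TH^{s+\f52}(\X)
\]
with the sum of the two norms.
By \emph{the parameters} we mean $s,h,\nu,\gamma,\vartheta^\pm$.
For one phase these reduce to $s,h,\f\sigma{\mu^-},\f{\rho^-g}{\mu^-}$.
For two phases they are determined by $s,h,\sigma,\mu^\pm$ and $g(\rho^--\rho^+)$.

\begin{theorem}\label{t:Main}
Let $s>\f32$ and $h>0$, and consider either \eqref{One} or \eqref{Two}.

$(i)$ \textbf{Existence and uniqueness.}
Let $\eta_0\in H^s(\X)$ satisfy $\dist(\eta_0,\Gamma)>2h$.
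For some $T\in(0,1]$, determined by $\|\eta_0\|_{H^s}$ and the parameters, there is exactly one solution $\eta\in Z^s(T)$ with $\eta(0)=\eta_0$ and
\begin{equation}\label{Sep}
\inf_{t\in[0,T]}\dist(\eta(t),\Gamma)>h .
\end{equation}

$(ii)$ \textbf{Lipschitz dependence.}
For every $T>0$, any two solutions $\eta_1,\eta_2\in Z^s(T)$ satisfying \eqref{Sep} obey
\begin{equation}\label{Stab}
\|\eta_1-\eta_2\|_{Z^s(T)}\leq C\|\eta_1(0)-\eta_2(0)\|_{H^s},
\end{equation}
where $C$ depends only on $\|\eta_1\|_{Z^s(T)}+\|\eta_2\|_{Z^s(T)}$, on $\max(1,T)$ and on the parameters.
\end{theorem}

\begin{remark}
i) For $s\geq2$ this is \cite[Theorem 1.1]{WY}, and we know of no proof other than the one given there.
The global result for small data, \cite[Theorem 1.2]{WY}, rests on a separate argument and is not considered here.

ii) The range $\f32<s<2$, which reaches down to the scaling exponent, is left open for large data in \cite[Remark 1.1]{WY}.
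In this range the space $Z^s(T)$ only places $\E(\eta)$ in $L^2_TH^{s-\f32}$, below the variational level $H^{\f12}$.
The operator $\cG(\eta)$ in \eqref{Main} is then the unique continuous extension $H^{s-\f32}\to H^{s-\f52}$, which exists by Proposition \ref{t:DN}.

iii) No constant depends on the Lipschitz norms of the walls.
\end{remark}

We now compare the two proofs.
Wan and Yang follow the scheme of \cite{Ng}.
They paralinearize $\E(\eta)$ and use symbolic calculus to obtain energy estimates.
They import the continuity, paralinearization and contraction theorems for $G^\pm(\eta)$ from Alazard, Burq \& Zuily \cite{ABZ} and from \cite{NP}.
The two-phase case requires further estimates for $f^\pm$ and their differences in screened Sobolev spaces, and solutions are constructed by mollification.
We use none of these steps.
Beyond basic Sobolev theory, we quote only the textbook facts listed in Appendix \ref{s:Tools}.

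The first simplification concerns $\cG(\eta)$.
On the line, the Cauchy integral along $\Sigma$ differs from the flat one by the derivative of an operator with kernel
\[
\log\Big(1+i\,\f{\eta(x)-\eta(x')}{x-x'}\Big).
\]
If $\eta\in H^s(\R)$, the difference quotient lies in $H^{s-\f12}(\R^2)$, and this space is an algebra precisely when $s>\f32$.
Thus a single application of Moser's estimate gives both the smoothing property and the Lipschitz dependence on $\eta$.
We apply Cauchy's theorem to the variational solution in a thin strip along $\Sigma$.
No integral equation has to be inverted, and the walls play no role.
When the identities for the two phases are added, the traces $f^\pm$ enter only through their known difference.

The second simplification is the choice of principal part.
We take
\begin{equation}\label{ADef}
A(\eta)u=\nu\,\Lambda^{\f52-s}\big(a(\eta)\,\Lambda^{s+\f52}u\big),
\end{equation}
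whose quadratic form in $H^s$ is exactly $\nu\int a\,|\Lambda^{s+\f52}u|^2dx$.
No G\aa rding inequality is needed, and all the other terms gain a power of $T$.
One difference estimate then yields existence, uniqueness and stability.

Several of the ingredients have a history.
Splitting a Cauchy integral into a Hilbert transform and a smoothing remainder, estimated through divided differences, is a standard device for smoother interfaces; see Beale, Hou \& Lowengrub \cite{BHL} and Ambrose \cite{Am}.
Matioc \& Matioc \cite{MM} wrote the layer potentials of the capillary Muskat problem as derivatives in order to reach subcritical spaces.
The logarithm above is an analogue of the Grunsky kernel, whose Hilbert--Schmidt property characterizes Weil--Petersson curves (Takhtajan \& Teo \cite{TT}).
Alazard, Shao \& Yang \cite{ASY} studied the symmetric operator $G^-(\eta)-|D|$ below the variational level by paradifferential methods, in infinite depth and for $\eta\in H^2\cap W^{2,\infty}$.
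Finally, \eqref{Bilinear} is an elementary commutator bound of Kato--Ponce type \cite{KP}.

Section \ref{s:Reduct} isolates the principal part of \eqref{Main}, and Section \ref{s:Contraction} proves Theorem \ref{t:Main}.
The one estimate on $\cG(\eta)$ that they need is proved, independently, in Section \ref{s:DN}.

\section{Reduction to a parabolic equation}\label{s:Reduct}

Fix $s>\f32$, choose $0<\delta<\min(1,s-\f32)$ and put $\theta=\delta/5$.
For $M>0$ and $0<T\leq1$, let
\begin{align*}
\cU&=\{\eta\in H^s:\ \|\eta\|_{H^s}\leq M,\ \dist(\eta,\Gamma)>h\},\\
\cU_T&=\{\eta\in Z^s(T):\ \|\eta\|_{Z^s(T)}\leq M,\ \eqref{Sep}\text{ holds}\}.
\end{align*}
The constants implicit in $\lesssim$ depend only on $M$ and the parameters, and never on $T$.
The following terminology lets us prove bounds and difference estimates together.

\begin{definition}
A map $F$ from $\cU$ or $\cU_T$ to a normed space $E$ is \emph{controlled} in $E$ if
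\[
\|F(\eta)\|_E\lesssim1,\qquad \|F(\eta_1)-F(\eta_2)\|_E\lesssim\|\eta_1-\eta_2\|,
\]
the last norm being that of $H^s$ or $Z^s(T)$, respectively.
A real-linear operator depending on $\eta$ is \emph{controlled from $E$ to $E'$} if it is controlled in the operator norm.
A map $F$ on $\cU_T$ is \emph{perturbative} in $E$ if $T^{-\theta}F$ is controlled in $E$.
\end{definition}

Sums and bounded bilinear expressions of controlled maps are controlled.
In particular, so are compositions of controlled operators.
We start with the elastic term.

\begin{lemma}\label{t:Elastic}
Both $\E(\eta)$ and $\Lambda^{s-\f52}|D|\E(\eta)-a\Lambda^{s+\f52}\eta$ are perturbative in $L^2_TL^2$.
\end{lemma}

\begin{proof}
By \eqref{MoserDiff} with $r=s-1$ and $r=s+\f32$, the function $a-1$ is controlled in $Z^{s-1}(T)$.
Hence $a$ is controlled in $L^\infty_{t,x}$, while $a_x$ and $\eta_{xx}$ are controlled in $Z^{s-2}(T)$.

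Let $J=J(D)$ be either the identity or $\Lambda^{s-\f52}|D|$.
By \eqref{Elastic},
\[
J\E(\eta)-aJ\p_x^4\eta=[J\p_x^2,a]\eta_{xx}-\tfrac12J\p_x(a_x\eta_{xx})=B(a_x,\eta_{xx}),
\]
where $B$ is the bilinear Fourier multiplier with symbol
\[
i\,\f{p(\xi_1+\xi_2)-p(\xi_2)}{\xi_1}-\f i2(\xi_1+\xi_2)J(\xi_1+\xi_2),\qquad p(\xi)=\xi^2J(\xi).
\]
For both choices of $J$ we have $|p'(\xi)|+|\xi J(\xi)|\lesssim\langle\xi\rangle^{s-\f12}$.
The symbol is therefore $O(\langle\xi_1\rangle^{s-\f12}+\langle\xi_2\rangle^{s-\f12})$.
Since $s-1-\delta>\f12$, we have $\|\hat u\|_{L^1}\lesssim\|u\|_{H^{s-1-\delta}}$, and Young's inequality gives
\begin{equation}\label{Bilinear}
\|B(u,v)\|_{L^2}\lesssim\|u\|_{H^{s-\f12}}\|v\|_{H^{s-1-\delta}}+\|u\|_{H^{s-1-\delta}}\|v\|_{H^{s-\f12}} .
\end{equation}
By the interpolation inequality \eqref{Interp},
\[
\|u\|_{L^{10/3}_TH^{s-\f12}}\leq\|u\|_{Z^{s-2}(T)},\qquad \|u\|_{L^5_TH^{s-1-\delta}}\leq T^\theta\|u\|_{Z^{s-2}(T)} .
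\]
As $\f3{10}+\f15=\f12$, H\"older's inequality yields
\[
\|B(u,v)\|_{L^2_TL^2}\lesssim T^\theta\|u\|_{Z^{s-2}(T)}\|v\|_{Z^{s-2}(T)} .
\]
Thus $B(a_x,\eta_{xx})$ is perturbative in $L^2_TL^2$.

The terms that remain are $a\p_x^4\eta$ and $a\Lambda^{s-\f52}(|D|^5-\Lambda^5)\eta$.
The multipliers acting on $\eta$ have orders $4$ and $s+\f12$, both less than $s+\f52-\delta$.
These terms are perturbative because \eqref{Interp} gives
\begin{equation}\label{Lower}
\|u\|_{L^2_TH^{s+\f52-\delta}}\leq T^\theta\|u\|_{Z^s(T)} .
\end{equation}
This proves the lemma.
\end{proof}

All that we need to know about the fluids is contained in the next statement, which is proved in Section \ref{s:DN}.

\begin{proposition}\label{t:DN}
For $\eta\in\cU$, the operator $R(\eta):=\cG(\eta)-|D|$ extends by continuity to $L^2$, and it is controlled from $L^2$ to $H^{s-\f52}$.
\end{proposition}

\begin{proposition}\label{t:Reduct}
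With $A$ as in \eqref{ADef}, equation \eqref{Main} has the form
\begin{equation}\label{Reduced}
\p_t\eta+A(\eta)\eta=N(\eta),
\end{equation}
where $N$ is perturbative in $L^2_TH^{s-\f52}$.
\end{proposition}

\begin{proof}
We have
\[
N(\eta)=\big(A(\eta)\eta-\nu|D|\E(\eta)\big)-\gamma|D|\eta-R(\eta)\big(\nu\E(\eta)+\gamma\eta\big).
\]
The first term is perturbative by Lemma \ref{t:Elastic}, and the second by \eqref{Lower}.
The same two facts show that $\nu\E(\eta)+\gamma\eta$ is perturbative in $L^2_TL^2$.
Proposition \ref{t:DN}, applied at each time, then handles the third term.
\end{proof}

\section{The contraction estimate and local well-posedness}\label{s:Contraction}

We work in the Banach space $Y^s(T)$ with norm
\[
\|u\|_{Y^s(T)}=\|u\|_{Z^s(T)}+\|\p_tu\|_{L^2_TH^{s-\f52}} .
\]
The norm of $u(t)-u(0)$ is at most $T^{\f12}\|u\|_{Y^s(T)}$ in $H^{s-\f52}$, and at most $2\|u\|_{Y^s(T)}$ in $H^s$.
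Interpolating, and using $H^{s-\delta}\subset W^{1,\infty}$, we find a constant $c_s$ such that
\begin{equation}\label{Holder}
\|u(0)\|_{W^{1,\infty}}\leq c_s\|u(0)\|_{H^s},\qquad \|u-u(0)\|_{L^\infty_TW^{1,\infty}}\leq c_sT^\theta\|u\|_{Y^s(T)} .
\end{equation}

\subsection{The linear problem and the contraction estimate}

\begin{lemma}\label{t:Linear}
Let $\eta\in C([0,T];H^s)$ satisfy $|\eta_x|\leq L$.
For $u_0\in H^s$ and $F\in L^2_TH^{s-\f52}$, the problem $\p_tu+A(\eta)u=F$, $u(0)=u_0$, has a unique solution $u\in Y^s(T)$, and
\[
\|u\|_{Y^s(T)}\leq C_L\big(\|u_0\|_{H^s}+\|F\|_{L^2_TH^{s-\f52}}\big),
\]
where $C_L$ depends only on $L$ and $\nu$.
\end{lemma}

\begin{proof}
In the triple $H^{s+\f52}\subset H^s\subset H^{s-\f52}$, the bilinear form of $A(\eta)$ is
\[
\nu\int_\X a\,\Lambda^{s+\f52}u\,\Lambda^{s+\f52}v\,dx,\qquad a_0:=(1+L^2)^{-\f52}\leq a\leq1 .
\]
It is bounded and coercive, so Lemma \ref{t:Lions} gives a unique solution, and
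\[
\f d{dt}\|u\|_{H^s}^2+\nu a_0\|u\|_{H^{s+\f52}}^2\leq\f1{\nu a_0}\|F\|_{H^{s-\f52}}^2 .
\]
Integration bounds $u$ in $Z^s(T)$, and the equation then bounds $\p_tu$.
\end{proof}

For $\eta\in\cU_T$, let $\cS(\eta)\in Y^s(T)$ be the solution $u$ of
\[
\p_tu+A(\eta)u=N(\eta),\qquad u(0)=\eta(0).
\]
A solution of \eqref{Reduced} in $\cU_T$ belongs to $Y^s(T)$ by the equation itself.
These solutions are therefore exactly the fixed points of $\cS$.

\begin{proposition}\label{t:Contraction}
There is a constant $C_*$, depending only on $M$ and the parameters, such that for $T\leq1$ and $\eta,\eta_1,\eta_2\in\cU_T\cap Y^s(T)$ with $|\eta_x|\leq L$,
\begin{align}
\|\cS(\eta)\|_{Y^s(T)}&\leq C_L\big(\|\eta(0)\|_{H^s}+C_*T^\theta\big),\label{SBound}\\
\|\cS(\eta_1)-\cS(\eta_2)\|_{Y^s(T)}&\leq C_*\|\eta_1(0)-\eta_2(0)\|_{H^s}+C_*T^\theta\|\eta_1-\eta_2\|_{Y^s(T)} .\label{SDiff}
\end{align}
\end{proposition}

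\begin{proof}
Lemma \ref{t:Linear} and Proposition \ref{t:Reduct} give \eqref{SBound}.
In particular, $u_j=\cS(\eta_j)$ satisfies $\|u_j\|_{Y^s(T)}\lesssim1$.
The difference solves
\[
\big(\p_t+A(\eta_1)\big)(u_1-u_2)=N(\eta_1)-N(\eta_2)-\big(A(\eta_1)-A(\eta_2)\big)u_2 .
\]
The norm of the last term in $L^2_TH^{s-\f52}$ is at most
\[
\nu\|a(\eta_1)-a(\eta_2)\|_{L^\infty_{t,x}}\|u_2\|_{L^2_TH^{s+\f52}}\lesssim\|\eta_1-\eta_2\|_{L^\infty_TW^{1,\infty}},
\]
which we estimate by \eqref{Holder}.
Proposition \ref{t:Reduct} bounds $N(\eta_1)-N(\eta_2)$, and Lemma \ref{t:Linear} gives \eqref{SDiff}.
\end{proof}

\subsection{Proof of the main theorem}
\emph{Existence.}
Put $L=c_s\|\eta_0\|_{H^s}+1$ and $M=C_L(\|\eta_0\|_{H^s}+1)$, and consider the closed set
\[
\mathcal B=\{\eta\in Y^s(T):\ \eta(0)=\eta_0,\ \|\eta\|_{Y^s(T)}\leq M\}.
\]
It is not empty, since it contains the solution of $\p_tu+A(0)u=0$, $u(0)=\eta_0$.
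Choose $T\in(0,1]$ such that
\[
c_sT^\theta M\leq\min(1,h),\qquad C_*T^\theta\leq\tfrac12 .
\]
This choice depends only on $\|\eta_0\|_{H^s}$ and the parameters.
By \eqref{Holder}, every $\eta\in\mathcal B$ satisfies $|\eta_x|\leq L$ and $\dist(\eta(t),\Gamma)\geq\dist(\eta_0,\Gamma)-h>h$.
Hence $\mathcal B\subset\cU_T$.
Now $\cS$ maps $\mathcal B$ into itself by \eqref{SBound}, and it is a contraction by \eqref{SDiff}.
Its fixed point is the required solution.

\emph{Stability and uniqueness.}
Let $\eta_1,\eta_2$ be as in $(ii)$, and now take $M=1+\|\eta_1\|_{Z^s(T)}+\|\eta_2\|_{Z^s(T)}$.
Choose $T_*\in(0,1]$ with $C_*T_*^\theta\leq\f12$.
On an interval $I=[t_0,t_1]\subset[0,T]$ of length at most $T_*$, both solutions are fixed points of $\cS$, so \eqref{SDiff} gives
\[
\|\eta_1-\eta_2\|_{Y^s(I)}\leq2C_*\|\eta_1(t_0)-\eta_2(t_0)\|_{H^s} .
\]
Applying this on $\lceil T/T_*\rceil$ consecutive intervals proves \eqref{Stab}, and uniqueness follows. \qed

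\section{The remainder of the Dirichlet--Neumann operator}\label{s:DN}

It remains to prove Proposition \ref{t:DN}.
Time is frozen in this section, and $\eta\in\cU$.
We write
\[
\zeta(x)=x+i\eta(x),\qquad d=\tfrac h2,\qquad \cH=-i\sgn(D),\qquad P_\pm=\tfrac12(1\pm i\cH),
\]
with $\sgn 0=0$.
Note that $\cH\p_x=|D|$.

\subsection{The complex velocity}
For $f\in H^{\f12}$, the function $\Phi^\pm=(\p_x-i\p_y)q_f^\pm$ is holomorphic and square integrable in $\Omega^\pm$.
For $0<\pm z<h$ we set
\[
V^\pm(x,z)=\Phi^\pm(\zeta(x)+iz),\qquad w^\pm(z)=\zeta'\,V^\pm(\cdot,z).
\]
Let $I^\pm$ be the closed interval with endpoints $0$ and $\pm d$.

\begin{lemma}\label{t:Trace}
The operator $f\mapsto w^\pm$ is controlled from $H^{\f12}$ to $C(I^\pm;H^{-\f12})$, and
\begin{equation}\label{wZero}
w^\pm(0)=\p_xf^\pm-i\vartheta^\pm\cG(\eta)f .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $f\mapsto V^\pm$ is controlled from $H^{\f12}$ to $L^2(\X\times I^\pm)$.
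It is bounded by \eqref{Var}.
For the difference estimate we may therefore assume that $\varepsilon=\|\eta_1-\eta_2\|_{W^{1,\infty}}$ is small in terms of $M$ and the parameters.
Subscripts will indicate which surface is used.
The map
\[
\Theta(x,y)=\big(x,\ y+\chi(y-\eta_1(x))(\eta_2(x)-\eta_1(x))\big)
\]
satisfies $|\nabla\Theta-\mathrm{Id}|\lesssim\varepsilon$ and is a $C^1$ diffeomorphism of $\Omega_1^\pm$ onto $\Omega_2^\pm$.
It sends $\zeta_1(x)+iz$ to $\zeta_2(x)+iz$ for $|z|\leq d$.
Let $q_1,q_2$ be the variational solutions with jump $f$.
Then $v=q_1-q_2\circ\Theta$ has no jump, so $\cD_1(q_1,v)=\cD_2(q_2,v\circ\Theta^{-1})=0$.
By a change of variables,
\[
\cD_1(v,v)=\cD_2(q_2,v\circ\Theta^{-1})-\cD_1(q_2\circ\Theta,v)\lesssim\varepsilon\|\nabla q_2\|_{L^2}\|\nabla v\|_{L^2} .
\]
Hence $\|\nabla q_1-(\nabla q_2)\circ\Theta\|_{L^2}\lesssim\varepsilon\|f\|_{H^{\f12}}$, which contains the estimate for $V_1^\pm-V_2^\pm$.

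Since $\Phi^\pm$ is holomorphic, $\p_zw^\pm=i\p_xV^\pm$.
Thus $f\mapsto w^\pm$ is controlled from $H^{\f12}$ to $L^2(I^\pm;L^2)\cap H^1(I^\pm;H^{-1})$, and this space embeds in $C(I^\pm;H^{-\f12})$ by Lemma \ref{t:Lions}.
Finally,
\[
w^\pm(z)=\p_x\big[q_f^\pm(x,\eta(x)+z)\big]-i\,(\p_yq_f^\pm-\eta_x\p_xq_f^\pm)(x,\eta(x)+z).
\]
By the trace theorem and Green's formula, this tends to $\p_xf^\pm-iG^\pm(\eta)f^\pm$ in the sense of distributions as $z\to0$.
Now \eqref{wZero} follows from \eqref{Flux}.
\end{proof}

\subsection{The logarithmic kernel}
Let $\omega(\lambda)=\lambda$ if $\X=\R$, and $\omega(\lambda)=2\sin\f\lambda2$ if $\X=\T$.
The Cauchy kernel is $c=\omega'/\omega$, that is, $\f1\lambda$ or $\f12\cot\f\lambda2$.
For $(x,x')\in\X^2$ we put
\[
\alpha=x-x',\qquad \beta=\eta(x)-\eta(x'),
\]
with $|\alpha|\leq\pi$ in the periodic case.
In both cases $|c(\alpha+iy)|\leq2/|\alpha|$ for all real $y$; on $\T$ this follows from $|\cot\f{\alpha+iy}2|\leq1/|\sin\f\alpha2|$.
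For $z\in\R$, let $K_z$ be the integral operator with kernel
\begin{equation}\label{kDef}
k_z(x,x')=\log\f{\omega(\alpha-iz+i\beta)}{\omega(\alpha-iz)}:=\int_0^1i\beta\,c(\alpha-iz+i\tau\beta)\,d\tau .
\end{equation}
The integrand is bounded by $2|\beta/\alpha|\leq2\|\eta_x\|_{L^\infty}$.
Moreover, $\beta/\alpha\in L^2(\X^2)$, because $\|\eta-\eta(\cdot-\alpha)\|_{L^2}\leq\min(2,|\alpha|)\|\eta\|_{H^1}$.
By dominated convergence,
\begin{equation}\label{kLimit}
k_z\to k_0\quad\text{in }L^2(\X^2)\quad\text{as }z\to0 .
\end{equation}

\begin{lemma}\label{t:Kernel}
The operator $\p_xK_0$ is controlled from $H^r$ to $H^{r+s-\f32}$ for $-\f12\leq r\leq0$.
The operators $\p_xK_{\pm d}$ are controlled from $H^{-\f12}$ to $H^{s-\f32}$.
\end{lemma}

\begin{proof}
An operator with kernel $k\in H^\ell(\X^2)$ maps $H^r$ to $H^{r+\ell}$ for $-\ell\leq r\leq0$, with norm $\lesssim\|k\|_{H^\ell}$.
This follows from the Cauchy--Schwarz inequality in Fourier variables, since $\langle\xi\rangle^{r+\ell}\langle\xi'\rangle^{-r}\leq\langle(\xi,\xi')\rangle^\ell$.
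So it suffices to show that $k_z$ is controlled in $H^\ell(\X^2)$, where
\[
\ell=s-\tfrac12\ \text{ if }z=0,\qquad \ell=s\ \text{ if }z=\pm d .
\]

We first claim that $m_z=\beta\,c(\alpha-iz)$, which is linear in $\eta$, satisfies
\begin{equation}\label{mEst}
\|m_z\|_{H^\ell(\X^2)}\lesssim\|\eta\|_{H^s} .
\end{equation}
If $z=\pm d$, then $c(\cdot-iz)$ lies in every $H^j(\X)$.
The function $m_z$ is a difference of two tensor products of $\eta$ with $c(\cdot-iz)$, in the variables $(x,\alpha)$ and $(x',\alpha)$, and \eqref{mEst} follows.
If $z=0$, we use that the Fourier transform of $\mathrm{p.v.}\,c$ is $-i\pi\sgn\xi$, so that
\[
\widehat{m_0}(\xi,\xi')=i\pi(\sgn\xi+\sgn\xi')\,\hat\eta(\xi+\xi') .
\]
This vanishes unless both $\xi$ and $\xi'$ lie between $0$ and $\xi+\xi'$.
For a fixed value of $\xi+\xi'$, such $\xi$ form a set of Lebesgue or counting measure at most $1+|\xi+\xi'|$.
Plancherel's theorem now gives \eqref{mEst}.

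Next, for $0\leq\tau\leq1$ consider
\[
Q_\tau=\f{\omega(\alpha-iz+i\tau\beta)}{\omega(\alpha-iz)}=
\begin{cases}
1+i\tau m_z,&\X=\R,\\[1mm]
\cosh\dfrac{\tau\beta}2+im_z\dfrac{\sinh(\tau\beta/2)}{\beta/2},&\X=\T .
\end{cases}
\]
In the periodic case $\beta$ is itself controlled in $H^s(\T^2)$.
Since $\ell>1$, Lemma \ref{t:Moser} and \eqref{mEst} show that $Q_\tau-1$ and $\p_\tau Q_\tau$ are controlled in the algebra $H^\ell(\X^2)$, uniformly in $\tau$.
The quotient $\p_\tau Q_\tau/Q_\tau$ is the integrand in \eqref{kDef}, and $Q_0=1$.
Hence $|Q_\tau|\geq\exp(-2\|\eta_x\|_{L^\infty})\gtrsim1$.
We may therefore apply Lemma \ref{t:Moser} to a smooth function that equals $(1+u)^{-1}-1$ outside a small disc around $-1$, and conclude that $Q_\tau^{-1}-1$ is controlled in $H^\ell(\X^2)$.
The same then holds for $k_z=\int_0^1Q_\tau^{-1}\p_\tau Q_\tau\,d\tau$.
\end{proof}

For a flat interface without walls one has $P_\mp w^\pm(0)=0$.
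In general, Cauchy's theorem expresses this quantity through the smoothing operators above.

\begin{lemma}\label{t:Cauchy}
For $f\in H^{\f12}$,
\begin{equation}\label{Identity}
P_\mp w^\pm(0)=P_\mp e^{-d|D|}w^\pm(\pm d)\pm\f i{2\pi}\p_x\big(K_0w^\pm(0)-K_{\pm d}w^\pm(\pm d)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\pm z>0$ and $v\in L^2$, let
\[
\mathcal C_zv(x)=\f i{2\pi}\int_\X\zeta'(x)\,c\big(\zeta(x)-\zeta(x')-iz\big)v(x')\,dx' .
\]
By \eqref{kDef}, $\zeta'(x)\,c(\zeta(x)-\zeta(x')-iz)=c(\alpha-iz)+\p_xk_z$.
Convolution with $\f i{2\pi}c(\cdot-iz)$ is the Fourier multiplier $\mp P_\mp e^{-|z||D|}$, as one sees by integrating, or summing, the exponential.
Therefore
\begin{equation}\label{Split}
\mathcal C_z=\mp P_\mp e^{-|z||D|}+\f i{2\pi}\p_xK_z .
\end{equation}

Fix $\varepsilon$ with $0<\pm\varepsilon<d$.
For $0<\pm z\leq d$ we have
\[
\big(\mathcal C_zw^\pm(z+\varepsilon)\big)(x)=\f i{2\pi}\zeta'(x)\int_{\Sigma+iz}c(\zeta(x)-\lambda)\,\Phi^\pm(\lambda+i\varepsilon)\,d\lambda .
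\]
The pole $\zeta(x)$ lies on $\Sigma$, so the integrand is holomorphic between any two of these contours.
By Cauchy's theorem, the integral does not depend on $z$.
Indeed, on $\T$ the vertical sides cancel.
On $\R$ their contribution tends to zero along a suitable sequence, because the integrand is square integrable between the contours.

By interior estimates for holomorphic functions, $\p_zw^\pm$ is square integrable on $\X\times I$ for every compact $I\subset\{0<\pm z<h\}$.
Hence $w^\pm$ is continuous on $\{0<\pm z<h\}$ with values in $L^2$.
Letting $z\to0$ in the sense of distributions, and using \eqref{Split} and \eqref{kLimit}, we obtain
\[
\Big(\mp P_\mp+\f i{2\pi}\p_xK_0\Big)w^\pm(\varepsilon)=\Big(\mp P_\mp e^{-d|D|}+\f i{2\pi}\p_xK_{\pm d}\Big)w^\pm(\pm d+\varepsilon).
\]
Both operators are bounded on $H^{-\f12}$ by Lemma \ref{t:Kernel}.
Lemma \ref{t:Trace} thus allows us to let $\varepsilon\to0$, which gives \eqref{Identity}.
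\end{proof}

\subsection{Proof of the remainder estimate}
Put $\kappa=s-\f32>0$ and $\psi^\pm=2P_\mp w^\pm(0)$.
By \eqref{wZero},
\[
\RE\psi^\pm=\p_xf^\pm\mp\vartheta^\pm\cH\cG(\eta)f,\qquad \IM\psi^\pm=\mp\cH\p_xf^\pm-\vartheta^\pm\cG(\eta)f .
\]
We add the imaginary parts, using $f^--f^+=f$ and $\vartheta^-+\vartheta^+=1$.
We also insert the real parts into \eqref{wZero}.
The results are
\begin{align}
R(\eta)f&=-\IM(\psi^-+\psi^+),\label{RFormula}\\
w^\pm(0)&=\RE\psi^\pm+\vartheta^\pm(\pm\cH-i)\big(|D|f+R(\eta)f\big).\label{wFormula}
\end{align}

For $r\in[-\f12,0]$, let $(S_r)$ be the assertion that the operators $f\mapsto w^\pm(0)$ are controlled from $H^{r+1}$ to $H^r$.
Lemma \ref{t:Trace} gives $(S_{-1/2})$.
By Lemmas \ref{t:Trace} and \ref{t:Kernel}, the two terms of \eqref{Identity} containing $w^\pm(\pm d)$ are controlled from $H^{\f12}$ to $H^\kappa$.
Applying Lemma \ref{t:Kernel} to the remaining term, and then \eqref{RFormula}, we find that
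\begin{equation}\label{Gain}
(S_r)\quad\Longrightarrow\quad f\mapsto\psi^\pm\text{ and }R(\eta)\text{ are controlled from }H^{r+1}\text{ to }H^{r+\kappa} .
\end{equation}
Recall also that $R(\eta)$ and $R(\eta_1)-R(\eta_2)$ are symmetric, so their bounds can be dualized.

\emph{The case $s\geq2$.}
Taking $r=-\f12$ in \eqref{Gain}, we see that $R(\eta)$ is controlled from $H^{\f12}$ to $H^{s-2}$.
By duality, it is controlled from $H^{2-s}$ to $H^{-\f12}$.
Since $2-s\leq0<\f12$, interpolation shows that it is controlled from $L^2$ to $H^{s-\f52}$.

\emph{The case $\f32<s<2$.}
By \eqref{Gain} and \eqref{wFormula}, $(S_r)$ implies $(S_{r'})$ for $r\leq r'\leq\min(r+\kappa,0)$.
Since $-\kappa\in(-\f12,0)$, we reach $(S_{-\kappa})$ in finitely many steps.
Then \eqref{Gain} shows that $R(\eta)$ is controlled from $H^{1-\kappa}$ to $L^2$.
By duality, it is controlled from $L^2$ to $H^{\kappa-1}=H^{s-\f52}$.

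This proves Proposition \ref{t:DN}, and the proof of Theorem \ref{t:Main} is complete. \qed

\appendix
\section{Product, interpolation and parabolic estimates}\label{s:Tools}

We collect the standard facts used above.
For the first, see \cite[Section 2.8]{BCD} and \cite[Section 3.1]{Tay}.

\begin{lemma}[Moser estimates]\label{t:Moser}
Let $j\in\{1,2\}$ and $r>\f j2$.
Let $F$ be a smooth function of finitely many real variables with $F(0)=0$.
Then, on $\X^j$,
\[
\|uv\|_{H^r}\leq C\big(\|u\|_{L^\infty}\|v\|_{H^r}+\|u\|_{H^r}\|v\|_{L^\infty}\big),\qquad \|F(u)\|_{H^r}\leq C(\|u\|_{L^\infty})\|u\|_{H^r} .
\]
Consequently, since $F(u)-F(v)=\int_0^1F'(v+\tau(u-v))(u-v)\,d\tau$,
\begin{equation}\label{MoserDiff}
\|F(u)-F(v)\|_{H^r}\leq C(\|(u,v)\|_{L^\infty})\big(\|u-v\|_{H^r}+\|u-v\|_{L^\infty}\|(u,v)\|_{H^r}\big).
\end{equation}
In particular, $H^r(\X^j)$ is an algebra, and $u\mapsto F(u)$ is Lipschitz on its bounded sets.
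\end{lemma}

Next, for $r\in\R$ and $0<\ell\leq\f52$ one has $\|u\|_{H^{r+\ell}}\leq\|u\|_{H^r}^{1-2\ell/5}\|u\|_{H^{r+5/2}}^{2\ell/5}$.
H\"older's inequality in time then gives
\begin{equation}\label{Interp}
\|u\|_{L^p_TH^{r+\ell}}\leq T^{\f1p-\f\ell5}\|u\|_{Z^r(T)},\qquad 1\leq p\leq\f5\ell .
\end{equation}

The last result is due to J.-L.~Lions; see \cite[Chapter 1, Section 3, and Chapter 3, Section 4]{LM}.

\begin{lemma}\label{t:Lions}
Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces, and let $W=L^2(0,T;V)\cap H^1(0,T;V')$.
\begin{enumerate}
\item The space $W$ embeds continuously in $C([0,T];H)$, and $\f d{dt}\|u\|_H^2=2\RE\langle\p_tu,u\rangle$ for $u\in W$.
\item Let $A(t):V\to V'$ be weakly measurable in $t$ and uniformly bounded, with $\RE\langle A(t)v,v\rangle\geq c_0\|v\|_V^2$ for some $c_0>0$.
Then for $u_0\in H$ and $F\in L^2(0,T;V')$ there is a unique $u\in W$ with $\p_tu+A(t)u=F$ and $u(0)=u_0$.
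\end{enumerate}
\end{lemma}

\end{document}
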